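\documentclass{article}
\usepackage{amsmath,amssymb}

\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\E{\mathop{\bf E}\nolimits}
\def\t{{\bf t}}
\def\eps{\varepsilon}
\def\g{{\mathfrak g}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\stat}[2]{\medskip\noindent{\bf #1}\ {\it #2}\medskip}

\title{\bf Almost everywhere convergence of $(n,[n^c])$-averages\\ for non-commuting automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c>2$ be irrational. For any automorphisms $T,S$ of a probability space, where $T$ has zero entropy, and any bounded $f,g$, the averages
$$\frac1N\sum_{n=1}^N f(T^nx)\,g(S^{[n^c]}x)$$
converge almost everywhere. The main step is a pointwise theorem for the multiple averages of $\prod_{h=0}^k g_h(S^{[(n+h)^c]}x)$, valid for every $k$ and every $S$. It shows that almost every orbit of a weakly mixing automorphism, observed at the times $[n^c]$, has the statistics of independent trials. For these exponents this answers questions of Frantzikinakis. The case of polynomial times remains open.
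\end{abstract}

\section{Introduction}

The papers \cite{F}, \cite{FH} study the averages
$$\frac1N\sum_{n=1}^N f(T^nx)\,g(S^{q(n)}x),$$
where $T,S$ are unrelated automorphisms of a probability space $(X,\mu)$ and $T$ is deterministic, that is, has zero entropy. Frantzikinakis \cite{F} proved convergence in $L_2$ for $q(n)=[n^c]$ with non-integer $c>1$. Frantzikinakis and Host \cite{FH} did so for integer polynomials of degree at least two. Both papers leave almost everywhere convergence open.

There is little freedom in the choice of times. Counterexamples for $q(n)=n$ were found in \cite{A}, \cite{HSY}. Ryzhikov \cite{R} obtained divergence for deterministic $T,S$ along any two sequences whose gaps tend to infinity. For the failure of recurrence see \cite{R}, \cite{KS}.

As explained in \cite{FH}, the pointwise problem leads to the correlations of the sequence $g(S^{q(n)}x)$. So we have the following question, raised in \cite{F} for fractional powers:

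\medskip
{\it does almost every orbit of an arbitrary automorphism, observed at the times $q(n)$, have limit correlations of all orders?}
\medskip

These correlations are multiple ergodic averages whose iterates $q(n+h)$ all have the same growth. The known pointwise theorems concern other patterns: two linear iterates \cite{B}, polynomials of distinct degrees \cite{KMT}, \cite{K}, such polynomials along $[n^c]$ with $c$ near $1$ \cite{M}, and linear iterates of a mixing automorphism \cite{O}.

\stat{Theorem 1.}{Let $c>2$ be irrational, and let $T,S$ be automorphisms of $(X,\mu)$, where $T$ has zero entropy. Then for all $f,g\in L_\infty(\mu)$
$$\frac1N\sum_{n=1}^N f(T^nx)\,g(S^{[n^c]}x)\ \to\ \E(f|{\cal I}_T)(x)\,\E(g|{\cal I}_S)(x)$$
for almost every $x$. Here ${\cal I}_T,{\cal I}_S$ are the algebras of invariant sets.}

\stat{Theorem 2.}{Let $c>2$ be irrational and $k\geq1$. For any automorphism $S$ and any $g_0,\dots,g_k\in L_\infty(\mu)$ the averages
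$$\frac1N\sum_{n=1}^N\ \prod_{h=0}^k g_h(S^{[(n+h)^c]}x)$$
converge almost everywhere. The limit is zero if some $g_h$ is orthogonal to the Host--Kra factor ${\cal Z}_{k-1}(S)$. If $S$ is weakly mixing, the limit is $\prod_h\int g_h\,d\mu$.}

Thus, if $S$ is weakly mixing and $\mu(A)=1/2$, the binary sequence $1_A(S^{[n^c]}x)$ is normal for almost every $x$, even when $S$ is deterministic. The proof uses both assumptions on $c$. It does not cover $c<2$ or rational $c$, and it does not settle the polynomial conjecture of \cite{FH}.

We show that the integrated correlations hardly change when the time $(n+h)^c$ is moved by a quadratic polynomial in $h$ (Sections 2 and 3). Comparing two distant groups of times turns this into two invariances of the averages themselves, with a summable error (Section 4). After that the Cauchy--Schwarz inequality can be applied at a single point. We borrow the interchange of dual functions and differences from \cite{PP}, the passing of norm control between two functions from \cite{FK}, Taylor expansion of nilorbits from \cite{F09}, and the Pinsker factor argument from \cite{F}, \cite{FH}.

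\section{Box norms along the curve}

\head{Conventions.} Fix an irrational $c>2$ and $1<\theta\leq2$. Put
$$d=[c],\qquad m_j(t)=\binom cj t^{c-j}.$$
The parameter $N$ tends to infinity, and $\E_n$ is the mean over the integers $N<n\leq\theta N$.

A quantity is {\it tame} if its modulus is at most $\exp((\log\log N)^C)$ with $C$ independent of $N$. It is {\it substantial} if its reciprocal is tame. It is {\it negligible} if it is eventually smaller than every substantial quantity. For example, $N^{-\eps}$ is negligible. All implications below are uniform: the constant $C$ in a conclusion depends only on the constants in the hypotheses and on the fixed parameters.

Functions are real, except in the proof of Lemma 3. In Sections 2 and 3 they live on a circle of length at least $N^c$, with normalized Lebesgue measure. We call $f$ {\it $\beta$-smooth} if $|f|\leq1$ and its Lipschitz constant is at most a tame multiple of $N^{-\beta}$. This class is closed under translation, averaging and products of boundedly many functions.

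\head{The form $\Lambda$.} Fix $k\geq1$. For distinct tame integers $h_0,\dots,h_k$ put
$$z_i(t)=\sum_{j=1}^d m_j(t)h_i^j,\qquad
\Lambda(f_0,\dots,f_k)=\E_n\int\prod_{i=0}^k f_i(y+z_i(n))\,dy.$$
The difference $(n+h_i)^c-n^c-z_i(n)$ is negligible. Our first goal is the following.

\stat{Proposition.}{Let $f_0,\dots,f_k$ be $0$-smooth, and let $Q$ be a real polynomial of degree at most $2$ with tame coefficients. Replacing every $f_i$ by $f_i(\cdot+Q(h_i))$ changes $\Lambda$ by a negligible amount.}

\head{Box norms.} Let $\nu_1,\dots,\nu_s$ be probability measures on $\R$, and let $\t,\t'$ be independent with law $\nu_1\times\dots\times\nu_s$. For $\omega\in\{0,1\}^s$, the vector $\t^\omega$ has coordinates $t_i$ where $\omega_i=0$ and $t_i'$ where $\omega_i=1$. Write $\Sigma\t$ for the sum of the coordinates, and put
$$\Delta_{\t,\t'}f(y)=\prod_\omega f(y+\Sigma\t^\omega),\qquad
\|f\|_{\nu_1,\dots,\nu_s}^{2^s}=\E_{\t,\t'}\int\Delta_{\t,\t'}f\,dy.$$
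This is a translation invariant seminorm. It is symmetric in the $\nu_i$ and does not decrease when a measure is added to the list. In the list, a number $\ell$ stands for the uniform measure on $[0,\ell]$, and $\ell^{\times p}$ for $p$ copies of it. The operator $A_\ell$ averages the translations over $[0,\ell]$.

If $|b_i|\leq1$ and $b_i$ does not depend on $t_i$, then $s$ applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{box}
\Big|\E_\t F(\t)\prod_{i=1}^s b_i(\t)\Big|^{2^s}\leq\E_{\t,\t'}\prod_\omega F(\t^\omega).
\end{equation}

We use a theorem of Kravitz, Kuca and Leng \cite[Theorem 1.6]{KKL}, applied along long orbit segments. {\it Given $K,k$, there are $p,C$ with the following property. Let $R$ be an automorphism and $|f_i|\leq1$. Let $P_0,\dots,P_k\in\Z[t]$ have degree at most $K$ and distinct coefficients $b_i$ at $t^K$. Suppose that
$$\Big|\E_{1\leq t\leq M}\int\prod_i f_i\circ R^{P_i(t)}\Big|\geq\delta,\qquad M\geq C\delta^{-C}.$$
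Then each $f_i$ has a box norm of order $p$ that is at least $\delta^C/C$, in which every measure is uniform on a progression $(b_i-b_l)\cdot\{-M^K,\dots,M^K\}$, $l\neq i$.} The constants do not depend on the coefficients.

\stat{Lemma 1.}{There are $p$ and $\eta>0$, depending only on $c,k$, with the following property. If $0\leq\beta\leq c-2$, the $f_i$ are $\beta$-smooth and $\Lambda(f_0,\dots,f_k)$ is substantial, then all $\|f_i\|_{\ell^{\times p}}$ are substantial, where $\ell=N^{\beta+\eta}$.}

\head{Proof.} Put
$$K=d+1,\qquad\eps=\frac{c-1-\beta}{K+1/2},\qquad\eta=\frac1{4K+2}.$$
Then $4\eta\leq\eps<1$. The form remains substantial when $n$ is restricted to some interval of length $M=[N^{1-\eps}]$. On this interval replace each $z_i$ by its Taylor polynomial of degree $K$. The error is at most $N^{\beta-\eps/2+o(1)}$, so the form changes negligibly. Round the coefficients to multiples of $N^{-K-1}$, which adds an error $O(1/N)$. Now apply the quoted theorem to the rotation by $N^{-K-1}$.

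For $i\neq l$ we have $|z_i^{(K)}-z_l^{(K)}|=N^{c-1-K+o(1)}$. Hence each of the resulting progressions, viewed in $\R$, has step at most $N^{-1+o(1)}$ and length $N^{\beta+\eps/2+o(1)}$. If $\nu$ is uniform on such a progression and $F$ is $\beta$-smooth, then $\nu*F-\nu*A_\ell F$ is uniformly negligible. So $\|\nu*F\|_2\leq\|A_\ell F\|_2$ up to a negligible error. The dependence of a box norm on any one of its measures has the form $\E\|\nu*F\|_2^2$, where $F$ is a product of translates of $f_i$. We may therefore replace the $p$ measures by $\ell$, one at a time. $\Box$

\medskip
Next we pass to almost the full scale $N^{c-1}$ of the functions $z_i$. It is essential that the order of the norm stays bounded.

\stat{Lemma 2.}{There is $s=s(c,k)\geq2$ such that the following holds for every $0<\kappa<1$, with $L=N^{c-1-\kappa}$. If the $f_i$ are $0$-smooth and $\Lambda(f_0,\dots,f_k)$ is substantial, then all $\|f_i\|_{L^{\times s}}$ are substantial.}

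\head{Proof.} Call $\beta$ {\it good} if the assertion holds for $\beta$-smooth functions, with some $s$ independent of $\kappa$. We must show that $0$ is good.

\head{Coarse scale.} Let $\beta>c-2$. For $|t-n|\leq1$ we have $z_i(n)=h_im_1(t)+O(N^{c-2+o(1)})$. So, up to a negligible error,
$$\Lambda=\iint\prod_l f_l(y+h_lm)\,w(m)\,dm\,dy,$$
where $w$ is a probability density of total variation $O(N^{1-c})$. Fix $i$ and replace $y$ by $y-h_im$. Then shift $y$ by $\sum_{l\neq i}t_l$ and $m$ by $-\sum_{l\neq i}t_l/(h_l-h_i)$, and average over $t_l\in[0,L]$. The error is $O(N^{-\kappa})$. The argument of $f_l$ does not depend on $t_l$, so (\ref{box}) shows that $\|f_i\|_{L^{\times k}}$ is substantial. Thus $\beta$ is good.

\head{Descent.} Let $0\leq\beta\leq c-2$ and suppose that $\beta'=\beta+\eta$ is good. We show that $\beta$ is good. Finitely many such steps prove the lemma. Put $\ell=N^{\beta'}$.

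For a nonempty set ${\cal R}$ of indices, call a tuple {\it ${\cal R}$-admissible} if all its functions are $\beta$-smooth and those with index outside ${\cal R}$ are $\beta'$-smooth. We prove the assertion for such tuples and for $i\in{\cal R}$, by induction on $|{\cal R}|$. The case $|{\cal R}|=k+1$ is the one we need. We have $\Lambda=\int f_iD$, where
$$D=\E_nF_n,\qquad F_n(y)=\prod_{l\neq i}f_l(y+z_l(n)-z_i(n)).$$

Let ${\cal R}=\{i\}$. Then $D$ is $\beta'$-smooth. For a sufficiently small substantial $\delta$, the form remains substantial when $f_i$ is replaced by the $\beta'$-smooth function $A_{\delta\ell}f_i$. Since $\beta'$ is good and averaging does not increase box norms, the assertion follows.

Let $|{\cal R}|\geq2$. Say that $i\in{\cal R}$ has {\it type $p$} if there is $r$, independent of $\kappa$, such that $\|f_i\|_{\ell^{\times p},L^{\times r}}$ is substantial for every ${\cal R}$-admissible tuple with substantial $\Lambda$. By Lemma 1 all indices in ${\cal R}$ have some common type. It suffices to prove that if $i$ has type $p\geq1$, then any other $l\in{\cal R}$ has type $p-1$. Indeed, all indices then have type $0$.

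Suppose $\Lambda$ is substantial. Then so is $\int D^2$, which is the value of $\Lambda$ with $D$ in place of $f_i$. The new tuple is admissible, so $\|D\|_{\ell^{\times p},L^{\times r}}$ is substantial. Separating one copy of $\ell$, we find that
$$\E_{\t,\t'}\int u_{\t,\t'}\,\Delta_{\t,\t'}D\,dy,\qquad u_{\t,\t'}=A_\ell^*A_\ell\Delta_{\t,\t'}D,$$
is substantial, where $\t,\t'$ are distributed according to $\ell^{\times(p-1)},L^{\times r}$. The functions $u_{\t,\t'}$ are $\beta'$-smooth.

Fix a value of $\t'$ for which the average over $\t$ is substantial. In $\Delta_{\t,\t'}D$ each factor other than $D(y+\Sigma\t)$ misses some coordinate of $\t$. Expand that one factor as $\E_nF_n(y+\Sigma\t)$. For each $y,n$ apply (\ref{box}) to the function $\t\mapsto u_{\t,\t'}(y)F_n(y+\Sigma\t)$. It follows that
$$\E_{\t,\t''}\int\Big(\prod_\omega u_{\t^\omega,\t'}\Big)\,\E_n\Delta_{\t,\t''}F_n\,dy$$
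is substantial, where now $\t^\omega$ is built from $\t$ and an independent copy $\t''$. (If $\t$ has no coordinates, this step is not needed.)

The last integral is a value of $\Lambda$. It has a $\beta'$-smooth function in place $i$ and $\Delta_{\t,\t''}f_j$ in each place $j\neq i$. This tuple is $({\cal R}\setminus\{i\})$-admissible. By induction, for some $r'$ the norm $\|\Delta_{\t,\t''}f_l\|_{L^{\times r'}}$ is substantial on a set of $(\t,\t'')$ of substantial measure. Averaging its $2^{r'}$-th power shows that $\|f_l\|_{\ell^{\times(p-1)},L^{\times(r+r')}}$ is substantial. So $l$ has type $p-1$. $\Box$

\section{Orbits on nilmanifolds}

We use the terminology of \cite{GT}. In this section $G$ is a connected, simply connected nilpotent Lie group with Lie algebra $\g$, lattice $\Gamma$ and lower central series $G_{(j)}$. The nilmanifold $G/\Gamma$ is {\it tame} if its step is bounded, its dimension is $(\log\log N)^{O(1)}$ and its Mal'cev basis has tame complexity. Norms on $\g$ refer to this basis, and the metric comes from a right invariant metric on $G$. A function is {\it tame} if its Lipschitz norm is tame.

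The following routine facts are in \cite[Appendix A]{GT}; for their dependence on the dimension see the appendices of \cite{Le}, \cite{LSS}.

\smallskip
-- Bounded products, rational subgroups of tame height, and quotients by such normal subgroups give tame nilmanifolds. The changes of basis involved are tame, including a change to a basis adapted to the lower central series.

-- Every element of $G$ has the form $u\gamma$ with $\gamma\in\Gamma$ and $\|\log u\|$ tame. Translation by such a $u$ preserves tameness of functions.

-- If the step is at most $s$, then up to any prescribed substantial error a tame function is a sum of tamely many tame functions with vertical frequencies of tame height. Frequency $\xi$ means that $F(zx)=e^{2\pi i\xi(z)}F(x)$ for $z\in G_{(s)}$.
\smallskip

We also need two theorems, which we state in the range where we use them.

\head{Inverse theorem} (Leng, Sah and Sawhney \cite[Theorem 1.2]{LSS}). {\it If a function bounded by $1$ on an interval of integers has substantial Gowers norm $U^s$, then it has substantial correlation with a sequence $F(P(n)\Gamma)$. Here $G/\Gamma$ is a tame filtered nilmanifold of degree $s-1$, the sequence $P$ is polynomial, $F$ is tame and $|F|\leq1$.}

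\head{Equidistribution theorem} (Leng \cite[Theorem 3]{Le}; see also \cite[Section 5]{LSS}). {\it Let $G/\Gamma$ be tame, of step $s$, with a filtration of bounded degree. Let $P$ be a polynomial sequence, and let $F$ be tame with a $G_{(s)}$-vertical frequency $\xi$ of tame height. Suppose that $\E_{1\leq n\leq M}F(P(n)\Gamma)$ is substantial, where $M\geq N^{1/2}$. Then there are horizontal characters $\chi_1,\dots,\chi_r:G\to\R$, $0\leq r\leq\dim G$, of tame height such that

{\rm(a)} if $\chi_i(P(n))=\sum_j\alpha_j\binom nj$, then $M^j{\rm dist}(\alpha_j,\Z)$ is tame for $j\geq1$;

{\rm(b)} $\xi$ vanishes on $G'_{(s)}$, where $G'=\bigcap_i\ker\chi_i$.}

\head{Two scalings of the curve.} Let ${\cal E}$ be the additive semigroup generated by $c-1,\dots,c-d$. Since $c$ is irrational, ${\cal E}$ contains no integer, and each $e\in{\cal E}$ has a unique form $e=ac-b$ with integers $a,b$. So for $\lambda,\tau>0$ the formula $\pi(e)=\lambda^a\tau^b$ defines a function with $\pi(e+e')=\pi(e)\pi(e')$. For a finite $E\subset{\cal E}$ and vectors $Y_e\in\g$ put
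$$g_\pi(t)=\exp\Big(\sum_{e\in E}\pi(e)\,t^e\,Y_e\Big).$$
We write $g_1$ when $\lambda=\tau=1$.

\stat{Lemma 3.}{Given $s$, $E$ and $C_0,\rho>0$, there is $0<\kappa<1/2$ with the following property. Let $G/\Gamma$ be tame of step at most $s$, let $F$ be tame, $\|Y_e\|\leq N^{C_0}$ and $|\lambda-1|,|\tau-1|\leq N^{-\rho}$. Then for every interval $I\subset[N,2N]$ of length at least $N^{1-\kappa}$ the difference
$$\E_{n\in I}F(g_\pi(n)\Gamma)-\E_{n\in I}F(g_1(n)\Gamma)$$
is negligible.}

\head{Proof.} We use induction on $s$. For $s=0$ the nilmanifold is a point. Let the step be $s\geq1$, and suppose that the difference is substantial. We may assume that $|I|\leq2N^{1-\kappa}$ and that $F$ has a vertical frequency $\xi$ of tame height. One of the two averages is substantial. Denote its curve by $g_{\pi'}$, where $\pi'$ is $\pi$ or $1$.

Replace $\log g_{\pi'}$ by its Taylor polynomial of degree $K$ at an integer $t_0$ next to the left end of $I$. If $K$ is large in terms of $\kappa,s,E,C_0$, the Baker--Campbell--Hausdorff formula shows that the average changes negligibly. The new sequence is polynomial for the filtration $G_i=G_{(\lceil i/K\rceil)}$. So the equidistribution theorem gives characters $\chi_i$ and a subgroup $G'$. We may take the $\chi_i$ linearly independent, and we regard them also as linear forms on $\g$.

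Let $\chi$ be one of them, and put
$$\phi(t)=\sum_e\pi'(e)\chi(Y_e)t^e.$$
Fix an integer $j_0>C_0+\max E+2$ and put $B=j_0+|E|$. We may assume $K\geq B$. For $j_0\leq j\leq K$ we have $\phi^{(j)}(t_0)=O(1/N)$. The coefficients $\alpha_j$ in (a) and the derivatives $\phi^{(j)}(t_0)$ are related by a fixed triangular matrix. So for $j\geq j_0$ we have ${\rm dist}(\alpha_j,\Z)=|\alpha_j|$, and (a) gives
$$\Big|\sum_{e\in E}e(e-1)\cdots(e-j+1)\,\pi'(e)\chi(Y_e)t_0^e\Big|=|t_0^j\phi^{(j)}(t_0)|\leq N^{\kappa j+o(1)}.$$
Take $j_0\leq j<B$. The matrix $\big(e(e-1)\cdots(e-j+1)\big)_{j,e}$ is invertible: no $e$ is an integer, and after dividing out the first $j_0$ factors it reduces to a Vandermonde matrix. Hence
$$|\chi_i(Y_e)|\leq N^{-e+B\kappa}\qquad\hbox{for all }i,e.$$

By Cramer's rule there are $Z_e\in\g$ with $\chi_i(Z_e)=\chi_i(Y_e)$ for all $i$ and $\|Z_e\|\leq N^{-e+2B\kappa}$. Put $\sigma_\pi(t)=\exp(\sum_e\pi(e)t^eZ_e)$. Since $\pi$ is multiplicative, the Baker--Campbell--Hausdorff formula gives
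$$g_\pi=\sigma_\pi g'_\pi,\qquad g'_\pi(t)=\exp\Big(\sum_{e\in E'}\pi(e)\,t^e\,Y'_e\Big).$$
Here $E'$ consists of the sums of at most $s$ elements of $E$. The vectors $Y_e'$ lie in the Lie algebra of $G'$ and {\it do not depend on $\pi$}. In particular the same formula holds with $1$ in place of $\pi$.

Split $I$ into intervals $I'$ of length between $N^{1-\kappa'}$ and $2N^{1-\kappa'}$, where $\kappa'>\kappa$ is chosen below. Fix $t_1\in I'$. For $t\in I'$ the logarithms of $\sigma_\pi(t)\sigma_1(t_1)^{-1}$ and $\sigma_1(t)\sigma_1(t_1)^{-1}$ have norm at most
$$N^{4sB\kappa}(N^{-\kappa'}+N^{-\rho}).$$
This is negligible if $8sB\kappa<\min(\kappa',\rho)$. Write $\sigma_1(t_1)=u\gamma$ with $\|\log u\|$ tame and $\gamma\in\Gamma$. Then $\|\log\gamma\|\leq N$. Up to a negligible error, on $I'$ we have
$$F(g_\pi(n)\Gamma)=F\big(u\cdot\gamma g'_\pi(n)\gamma^{-1}\Gamma\big),$$
and likewise with $1$ in place of $\pi$.

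The subgroup $G'$ is normal, so the conjugated curves lie in $G'$. By (b) the function $x\mapsto F(ux)$ on $G'/(G'\cap\Gamma)$ is invariant under $G'_{(s)}$. It therefore descends to a tame nilmanifold of step at most $s-1$. The new coefficients are the images of ${\rm Ad}(\gamma)Y'_e$. Their norms are at most $N^{C_1}$, where $C_1$ depends only on $s,E,C_0$.

Now let $\kappa'$ be the exponent given by the induction hypothesis for $s-1,E',C_1,\rho$, and choose $\kappa$ with $8sB\kappa<\min(\kappa',\rho)$. None of these data depends on $K$ or $\kappa$. The difference of the two averages is then negligible on every $I'$, and hence on $I$. This is a contradiction. $\Box$

\medskip
The next lemma is a real variable form of the inverse theorem.

\stat{Lemma 4.}{Let $L=N^{c-1-\kappa}$ with $0<\kappa<1$, and cut the circle into equal blocks of length between $L$ and $2L$. Suppose that $D$ is $0$-smooth and $\|D\|_{L^{\times s}}$ is substantial, $s\geq2$. Then $\int D\psi$ is substantial for some $0$-smooth $\psi$ which on each block has the form
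$$\psi(y)=F(\exp(yW)x_0).$$
Here the nilmanifold is tame of step at most $2s$, and $F$ and $\|W\|$ are tame.}

\head{Proof.} The quantity $\E_{\t,\t'}\Delta_{\t,\t'}D(y)$ is substantial on a set of $y$ of substantial measure. Fix such a $y$ and a suitable $\t'$. Split the factor $D(y+\Sigma\t)$ according to the boundedly many blocks that it meets. The term from some block $J$ is substantial. Apply (\ref{box}) on a circle of length $10sL$, absorbing the indicators of $t_i\in[0,L]$ into the functions $b_i$. We find that $D1_J$ has substantial Gowers norm $U^s$ on that circle. This happens for a substantial proportion of the blocks.

Take such a block, with left end $0$, say. Divide it into cells of a small substantial length $\zeta$. Since $D$ is $0$-smooth, the sequence $D(\zeta n)$ has substantial Gowers norm, with a bound independent of the small $\zeta$. The inverse theorem gives a real nilsequence $F(P(n)\Gamma)$ which correlates with it. Fix a smooth nonzero $0\leq\varphi\leq1$ supported inside $(0,1)$, and put
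$$\psi(y)=\pm\varphi(\{y/\zeta\})\,F(P([y/\zeta])\Gamma).$$
If $\zeta$ is small enough, the mean of $D\psi$ over the block is substantial, and we choose the sign to make it positive. On the remaining blocks put $\psi=0$. The function $\psi$ vanishes at the ends of the cells, so it is $0$-smooth.

It remains to write $\psi$ as a linear orbit; compare \cite[Appendix C]{GTZ}. Let ${\cal G}$ be the group of polynomial sequences in the filtered group $G$, and let ${\cal L}$ be the lattice of those with values in $\Gamma$ at the integers. The Lie algebra of ${\cal G}$ is $\bigoplus_{r<s}z^r\g_r$, and $\R$ acts on it by shifting $z$. Put
$$\tilde G={\cal G}\rtimes\R,\qquad\tilde\Gamma={\cal L}\rtimes\Z.$$
Give weight $2i-r$ to $z^r\g_i$ for $i\geq\max(r,1)$, and weight $1$ to $\partial_z$. This shows that the step of $\tilde G$ is at most $2s$. In the basis formed by $\partial_z$ and the monomials times Mal'cev vectors, the structure constants and the lattice have tame height. So $\tilde G/\tilde\Gamma$ is tame.

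This nilmanifold is the suspension of the unit shift on ${\cal G}/{\cal L}$. At height $r\in[0,1)$ over the point $P_1{\cal L}$ define $\tilde F=\pm\varphi(r)F(P_1(0)\Gamma)$. Then $\tilde F$ is tame, and $\psi(y)=\tilde F(\exp(y\partial_z/\zeta)P\tilde\Gamma)$. $\Box$

\head{Proof of the Proposition.} The constant term of $Q$ has no effect, so let $Q(h)=v_1h+v_2h^2$. Denote the difference of the two forms by $\Lambda'$, and suppose that it is substantial. Take $s$ from Lemma 2. Take $\kappa$ from Lemma 3 for step $2s$, $E=\{c-1,\dots,c-d\}$, $C_0=1$ and $\rho=(c-2)/2$. Put $L=N^{c-1-\kappa/2}$.

Write $\Lambda'=2\int f_0D$, where $D$ is $0$-smooth. Then $\Lambda'(D,f_1,\dots,f_k)=2\int D^2$ is substantial. So one of the two forms is substantial on this tuple, and Lemma 2 shows that $\|D\|_{L^{\times s}}$ is substantial. By Lemma 4 we may replace $f_0$ by a function $\psi_0$ of the kind described there, and $\Lambda'$ stays substantial. Do the same with $f_1,\dots,f_k$ in turn.

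Split the range of $n$ into intervals $I$ of length between $N^{1-\kappa}$ and $2N^{1-\kappa}$. On $I$ each $z_i(n)$ varies by at most $N^{c-1-\kappa+o(1)}$. Hence, for $y$ outside a set of negligible measure and for each $i$, the points $y+z_i(n)$ and $y+z_i(n)+Q(h_i)$ stay in a single block. Choose such $y$ and $I$ with a substantial contribution to $\Lambda'$.

Take the product of the $k+1$ nilmanifolds. If $W^{(i)}$ is the generator for $\psi_i$, the vectors $W_j=\sum_ih_i^jW^{(i)}$ commute and have tame norms. With $v_j=0$ for $j\geq3$, we find that
\begin{equation}\label{diff}
\E_{n\in I}F\Big(\exp\Big(\sum_{j=1}^d(m_j(n)+v_j)W_j\Big)x_0\Big)-\E_{n\in I}F\Big(\exp\Big(\sum_{j=1}^dm_j(n)W_j\Big)x_0\Big)
\end{equation}
is substantial for some tame $F$. Write $x_0=u\Gamma$ with $\|\log u\|$ tame. Replacing $F$ by $F(u\,\cdot)$ and $W_j$ by ${\rm Ad}(u^{-1})W_j$, we may assume $x_0=\Gamma$.

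Fix $t_0\in I$ and define $\lambda,\tau$ by
$$\lambda\tau=1+\frac{v_1}{m_1(t_0)},\qquad\lambda\tau^2=1+\frac{v_2}{m_2(t_0)}.$$
Both $\lambda-1$ and $\tau-1$ are $O(N^{2-c+o(1)})$. This is where we use $c>2$. For $n\in I$ the difference
$$\lambda\tau^jm_j(n)-(m_j(n)+v_j)$$
is $O(N^{-\kappa+o(1)})$ for $j=1,2$, and $O(N^{-1+o(1)})$ for $j\geq3$. Since $\pi(c-j)=\lambda\tau^j$, the expression (\ref{diff}) differs negligibly from the one in Lemma 3. So it is negligible, a contradiction. $\Box$

\medskip
The Proposition holds also for any measure-preserving flow and functions bounded by $1$ that have a tame Lipschitz constant along its orbits. To see this, restrict the functions to an orbit segment of length $N^{c+1}$, cut them off at its ends, apply the Proposition, and integrate over the initial point. The boundary error is $O(1/N)$.

\section{Proof of Theorem 2}

We use the theorem of Wierdl (see \cite{BKQW}): for bounded $g$,
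\begin{equation}\label{single}
\frac1N\sum_{n=1}^Ng(S^{[n^c]}x)\to\E(g|{\cal I}_S)(x)\quad\hbox{almost everywhere.}
\end{equation}
Recall also that $n^c$ is uniformly distributed modulo $1$.

\head{The suspension.} Let $H=\{0,h_1,\dots,h_k\}$ be a set of $k+1$ integers and let $|g_h|\leq1$ for $h\in H$. On $X\times[0,1)$ consider the flow $S_t(x,r)=(S^{[r+t]}x,\{r+t\})$. Fix $\eps>0$ and a smooth $0\leq\varphi\leq1$ supported inside $(0,1)$ and equal to $1$ on $[\eps,1-\eps]$. The functions $\tilde g_h(x,r)=g_h(x)\varphi(r)$ are Lipschitz along orbits. For real $u,v$ put
$$\Psi_n^{u,v}=\prod_{h\in H}\tilde g_h\circ S_{(n+h)^c+u+hv},\qquad A_N^{u,v}=\E_n\Psi_n^{u,v}.$$

\stat{Lemma 5.}{For fixed $u,v$ we have $\|A_N^{u,v}-A_N^{0,0}\|_2^2=O(\log^{-2}N)$.}

\head{Proof.} For a tame integer $b$ with $|b|>{\rm diam}\,H$ put
$$C_b(u,v;u',v')=\E_n\langle\Psi_n^{u,v},\Psi_{n+b}^{u',v'}\rangle.$$
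The common shift $n^c$ disappears on integration. So up to a negligible error this is a form $\Lambda$ with the index set $H\cup(b+H)$. Below, $u,u'$ are tame, $v,v'$ are bounded, and negligible errors are omitted.

Apply the Proposition with $Q(h)=u+(u'-u)h/b$. This polynomial is close to $u$ on $H$ and to $u'$ on $b+H$. By the Lipschitz property,
\begin{equation}\label{lin}
C_b(u,v;u',v)=C_b(0,v;0,v)+O(|u-u'|/|b|).
\end{equation}
Next take $Q(h)=vh+(v'-v)h^2/(2b)$. For $h\in H$ we have
$$Q(h)=vh+O(1/|b|),\qquad Q(b+h)=\tfrac12b(v+v')+v'h+O(1/|b|).$$
Therefore
\begin{equation}\label{quad}
C_b\big(u,v;u'+\tfrac12b(v+v'),v'\big)=C_b(u,0;u',0)+O(1/|b|).
\end{equation}

We combine these with van der Corput's inequality. For bounded vectors $\Theta_n$ it reads
$$\|\E_n\Theta_n\|^2\leq\E_b\E_n\langle\Theta_n,\Theta_{n+b}\rangle+O(B/N),$$
where $b$ is the difference of two independent uniform elements of $\{1,\dots,B\}$. Put $U=[\log N]^8$.

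First let $|u|\leq U$, $\Theta_n=\Psi_n^{u,v}-\Psi_n^{0,v}$ and $B=U^3$. If $|b|\geq U^2$, then by (\ref{lin}) the four terms of $\E_n\langle\Theta_n,\Theta_{n+b}\rangle$ cancel up to $O(1/U)$. The other $b$ have probability $O(1/U)$. So
\begin{equation}\label{first}
\|A_N^{u,v}-A_N^{0,v}\|_2^2=O(1/U)\qquad\hbox{uniformly for }|u|\leq U.
\end{equation}

Now put $\bar\Psi_n^v=U^{-1}\int_0^U\Psi_n^{u,v}du$, and take $\Theta_n=\bar\Psi_n^v-\bar\Psi_n^0$ and $B=U^{1/2}$. Shifting the variable $u$ in this integral by $O(B)$ changes it by $O(U^{-1/2})$. Average (\ref{quad}) over $u,u'\in[0,U]$. It follows that for $|b|\geq U^{1/4}$ the four terms of $\E_n\langle\Theta_n,\Theta_{n+b}\rangle$ cancel up to $O(U^{-1/4})$. The other $b$ have probability $O(U^{-1/4})$. Hence $\|\E_n\Theta_n\|_2^2=O(U^{-1/4})$. Together with (\ref{first}) this proves the lemma. $\Box$

\head{Functions orthogonal to the Host--Kra factor.} After a shift of $n$, we may assume that the function orthogonal to ${\cal Z}_{k-1}(S)$ has index $0\in H$. Let $N$ run through the sequence $\theta^j$. The errors in Lemma 5 are then summable. So for almost every $(x,r)$ we have $A_N^{u,v}-A_N^{0,0}\to0$ for all rational $u,v$.

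Fix an integer $M$. For $\t\in\{1,\dots,M\}^k$ take $u=\Sigma\t$ and $v=-\sum_it_i/h_i$. Then $u+h_iv$ does not depend on $t_i$, while the function with index $0$ is shifted by the integer $\Sigma\t$. Put
$$V_M(x)=\E_{\t,\t'}\prod_\omega g_0(S^{\Sigma\t^\omega}x)\geq0.$$
Average over $\t$ and apply (\ref{box}) for each $n$. This gives
$$|A_N^{0,0}(x,r)|^{2^k}\leq\E_nV_M(S^{[n^c+r]}x)+o(1).$$

For almost every $x$ we can use some $r<\eps$. Outside a set of $n$ of density $O(\eps)$ we then have $[(n+h)^c+r]=[(n+h)^c]$, and all the factors $\varphi$ equal $1$. Apply (\ref{single}) and let $\eps\to0$. We obtain, almost everywhere,
$$\limsup_{N=\theta^j\to\infty}\Big|\E_n\prod_{h\in H}g_h(S^{[(n+h)^c]}x)\Big|^{2^k}\leq\E(V_M|{\cal I}_S)(x).$$
As $M\to\infty$, the integral $\int V_M\,d\mu$ tends to the $2^k$-th power of the $k$-th Host--Kra seminorm of $g_0$, which is zero \cite{HK}. So the left side vanishes almost everywhere. Summing over the intervals $(\theta^j,\theta^{j+1}]$ and letting $\theta\to1$ along a sequence, we see that the averages in Theorem 2 tend to zero almost everywhere.

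For weakly mixing $S$ the Host--Kra factors are trivial. This already gives the last assertion of the theorem.

\head{Completion of the proof.} We may now assume that all $g_h$ are ${\cal Z}_{k-1}$-measurable. By \cite[Proposition 3.1]{CFH}, such a function is approximated in $L_1$ by functions with the same bound whose values along almost every orbit form a nilsequence. By (\ref{single}), the effect of this approximation on the upper and lower limits is small in $L_1$. So it suffices to prove convergence of the averages of $\prod_h\psi_h([(n+h)^c])$ for nilsequences $\psi_h$.

By uniform approximation and the standard embedding of nilmanifolds \cite{HK}, we may take each of them in the form $\psi(z)=F(\exp(zY)x)$, with $F$ smooth and $G$ connected and simply connected. The function $\tilde F(x,r)=\varphi(r)F(\exp(-rY)x)$ is smooth on $G/\Gamma\times\R/\Z$. Put $W=(Y,1)$ and $x_0=(x,0)$. For bounded $h$,
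\begin{equation}\label{nil}
\varphi(\{(n+h)^c\})\,\psi([(n+h)^c])=\tilde F\Big(\exp\Big(\sum_{j=0}^dm_j(n)h^jW\Big)x_0\Big)+o(1).
\end{equation}
Removing the factors $\varphi$ changes the averages by $O(\eps)$.

Richter's theorem \cite[Theorem B]{Ri} implies the following. {\it If $W_j\in\g$ commute and the $a_j(t)$ are finite linear combinations of real powers of $t$, then the averages of any continuous function along the sequence $\exp(\sum_ja_j(n)W_j)x_0$ converge.} Apply this on the product of the nilmanifolds in (\ref{nil}), and let $\eps\to0$. Theorem 2 is proved.

\section{Non-commuting averages and recurrence}

\head{Proof of Theorem 1.} By \cite{F} the averages converge in $L_2$ to the stated limit. So we only need to prove that they converge almost everywhere. Let ${\cal Z}_\infty$ denote the join of the Host--Kra factors.

First let $g$ be orthogonal to ${\cal Z}_\infty(S)$. By Theorem 2, for almost every $x$ the sequence $g(S^{[n^c]}x)$ is generic for a stationary process $(\xi_n)$ in which $\xi_0$ is orthogonal to all polynomials in $\xi_1,\xi_2,\dots$. So $\xi_0$ is orthogonal to the Pinsker factor of this process. It is then uncorrelated with a zero entropy system in every joining \cite[Section 2]{FH}. For almost every $x$ the sequence $f(T^nx)$ is generic for a zero entropy process. Every limit point of our averages is a correlation in a joining of the two processes. Hence the averages tend to zero.

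Now let $g$ be ${\cal Z}_\infty(S)$-measurable. By \cite[Proposition 3.1]{CFH} and (\ref{single}), it suffices to show that for almost every $x$ the averages of $f(T^nx)\psi([n^c])$ converge for every nilsequence $\psi$.

If $f$ is ${\cal Z}_\infty(T)$-measurable, the same approximation and Birkhoff's theorem let us assume that $f(T^nx)$ is a nilsequence. Convergence then follows from (\ref{nil}) and Richter's theorem.

Let $f$ be orthogonal to ${\cal Z}_\infty(T)$. Birkhoff's theorem and Fatou's lemma show that, for almost every $x$ and every $l$,
$$\liminf_{M\to\infty}\ \lim_{N\to\infty}\frac1N\sum_{n=1}^N\big\|h\mapsto f(T^{n+h}x)\big\|_{U^l[M]}=0,$$
where $U^l[M]$ is the Gowers norm on $\{1,\dots,M\}$. As a function of $h$, the main term of (\ref{nil}) is a polynomial nilsequence. Its degree, its nilmanifold and the function $\tilde F$ do not depend on $n$. For $l$ above this degree, a bounded sequence with small $U^l[M]$ norm has uniformly small correlation with all such nilsequences \cite[Appendix G]{GTZ}. Replace $n$ by $n+h$ in our averages and average over $1\leq h\leq M$. Letting $N\to\infty$, then $M\to\infty$ along a suitable sequence, and then $\eps\to0$, we see that the averages tend to zero. The exceptional set does not depend on $\psi$. Theorem 1 is proved.

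\head{Recurrence.} Take $f=g=1_A$. Both conditional expectations are positive almost everywhere on $A$. So for almost every $x\in A$ the set
$$\{n:\ T^nx\in A,\ S^{[n^c]}x\in A\}$$
has a density, and this density is positive.

\head{Pairs of powers.} Let $c>2$ be irrational and $b\geq1$. The averages of
$$f(T^{[n^b]}x)\,g(S^{[n^c]}x)$$
converge almost everywhere for all deterministic $T,S$ and all bounded $f,g$ if and only if $b=1$. One direction is Theorem 1. For $b>1$ both sequences have gaps tending to infinity, and by \cite[Theorem 1]{R} even the integrals of the averages can diverge.

\end{document}
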